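\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dchem}{d_{\mathrm{chem}}}
\newcommand{\lr}{\leftrightarrow}

\title{Linear chemical distance for smooth Gaussian fields in the whole supercritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The excursion sets $\{f\ge-\ell\}$ of a smooth Gaussian field $f$ on $\R^d$, such as the Bargmann--Fock field, percolate above a critical level $\ell_c$, which is negative when $d\ge3$. Vernotte proved that for $\ell>-\ell_c$ the chemical distance exceeds the Euclidean distance by at most a polylogarithmic factor, up to a polynomially small probability. Under the same assumptions, we prove a linear bound at every level $\ell>\ell_c$. The error probability is exponentially small when paths are measured by the number of unit cubes they meet. For Euclidean length it is polynomial with an explicit exponent, super-polynomial for $\mathcal C^\infty$ fields, and stretched exponential for the Bargmann--Fock field. The main step is to prove local uniqueness, without sprinkling and with an exponential bound, throughout the supercritical phase. This answers a question of Severo for these fields.
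\end{abstract}

\tableofcontents

\section{General introduction and notations}

In supercritical Bernoulli percolation on $\Z^d$, the graph distance inside the infinite cluster is comparable to the Euclidean distance. This paper deals with the same question in a continuous model, where the open sites are replaced by the region in which a Gaussian field lies above a given height. We recall the model and what is known about its phase transition, and then state our results.

Let $d\ge2$. Let $W$ be a white noise on $\R^d$, that is, the centered Gaussian process indexed by $L^2(\R^d)$ whose covariance is the scalar product. We study the field $f=q*W$ under the hypotheses of \cite{V25}, which are in force in the whole paper.

\begin{assumption}\label{a:q}
The function $q:\R^d\to\R$ is non-negative, isotropic and not identically zero. It is of class $\mathcal C^{10}$, and its derivatives of order at most $10$ are in $L^2$. For some $\beta>d$, both $q(x)$ and $\nabla q(x)$ are $O(\|x\|^{-\beta})$.
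\end{assumption}

The covariance $q*q$ is then $\mathcal C^{20}$, so $f$ has a $\mathcal C^9$ version \cite[Appendix A]{NS}. The main example is the Bargmann--Fock field, given by $q(x)=(2/\pi)^{d/4}e^{-\|x\|^2}$. It can also be written as
\begin{equation}\label{eq:BF}
f(x)=e^{-(x_1^2+\dots+x_d^2)/2}\sum_{\alpha\in\mathbb N^d}a_\alpha\frac{x^\alpha}{\sqrt{\alpha!}},
\end{equation}
with independent standard Gaussian coefficients $a_\alpha$.

For a function $v$ and a level $\ell$, put $\Ex_\ell(v)=\{x\in\R^d\mid v(x)\ge-\ell\}$. We write $A\lr A'$ if a path of $\Ex_\ell(f)$ joins $A$ to $A'$, and $B_R(x)=x+[-R,R]^d$, $B_R=B_R(0)$. The critical level $\ell_c$ is the supremum of the levels at which $\Ex_\ell(f)$ almost surely has only bounded components.

\begin{theorem}\label{thm:known}
Under Assumption \ref{a:q}, the following holds.
\begin{enumerate}[label=(\alph*)]
\item \cite{RV,MV,DRRV} We have $\ell_c=0$ if $d=2$, and $\ell_c<0$ if $d\ge3$.
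\item \cite{Sev22} If $\ell<\ell_c$, then $\Prob(B_1\lr\partial B_R)\le Ce^{-cR}$ for $R\ge1$. If $\ell>\ell_c$, then $\Prob(B_R\not\lr\infty)\le e^{-cR^{d-1}}$ for $R\ge1$.
\item \cite{Sev24} For $\ell>\ell_c$, the set $\Ex_\ell(f)$ almost surely has exactly one unbounded component.
\end{enumerate}
\end{theorem}

We measure the paths of the excursion set in two ways.

\begin{definition}
The \emph{chemical distance} $\dchem(x,y)$ is the infimum of the Euclidean lengths of the paths of $\Ex_\ell(f)$ from $x$ to $y$. The \emph{cube distance} $d_\square(x,y)$ is the least number of cubes $z+[0,1]^d$, $z\in\Z^d$, met by such a path.
\end{definition}

The starting point of this work is the following result.

\begin{theorem}[Vernotte \cite{V25}]\label{thm:V}
Let $\ell>-\ell_c$, $\delta>0$ and $\kappa=(1+\delta)(d-1)(\frac12+\frac1{2\beta-d})$. For some $\kappa'>0$,
\[
\Prob\big(0\lr x\text{ and }\dchem(0,x)>\|x\|\log^\kappa\|x\|\big)=O(\|x\|^{-\kappa'}).
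\]
\end{theorem}

Our main theorem covers all supercritical levels, removes the logarithm and improves the decay.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $q$ satisfy Assumption \ref{a:q} and let $\ell>\ell_c$. There is $\rho<\infty$ such that the following bounds hold for all $x\in\R^d$ and $t\ge\max(1,\rho\|x\|)$, with constants $c,C>0$ independent of $x$ and $t$.
\begin{enumerate}[label=(\roman*)]
\item $\Prob(0\lr x\text{ and }d_\square(0,x)>t)\le Ce^{-ct}$.
\item Suppose that $f$ is almost surely $\mathcal C^\nu$ for an integer $\nu\ge2$ (this always holds for $\nu=9$). For every $\gamma<\nu/d$,
\[
\Prob(0\lr x\text{ and }\dchem(0,x)>t)\le C_\gamma t^{-\gamma}.
\]
\item For the Bargmann--Fock field,
\[
\Prob(0\lr x\text{ and }\dchem(0,x)>t)\le C\exp\big(-ct^{1/(2d+1)}\big).
\]
\end{enumerate}
\end{theorem}

Let us compare this with the theorem of Antal and Pisztora \cite{AP}. For Bernoulli percolation with $p>p_c$, they proved that $0$ and $x$ are connected at graph distance larger than $\rho\|x\|$ with probability at most $Ce^{-c\|x\|}$. Item (i) is the exact counterpart of their statement. We do not obtain an exponential bound for $\dchem$, and we do not claim that the exponents in (ii) and (iii) are optimal. The loss comes only from the small-scale geometry of $\Ex_\ell(f)$ near the two endpoints, see Proposition \ref{prop:reduction}.

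In \cite{V25}, the condition $\ell>-\ell_c$ makes the complement of $\Ex_\ell(f)$ subcritical. This is used to show that the following event is likely.

\begin{definition}
For $\kappa\in\,]0,1[$, the \emph{local uniqueness event} $\mathcal A(R,\ell,\kappa)$ occurs when both of the following hold. Each pair of opposite faces of $B_R$ is joined by a path of $\Ex_\ell(f)\cap B_R$. Any two paths of $\Ex_\ell(f)\cap B_R$ of diameter at least $\kappa R$ are connected in $\Ex_\ell(f)\cap B_{(1+\kappa)R}$.
\end{definition}

Whether this event is likely for all $\ell>\ell_c$ was left open in \cite{Sev22} and in \cite{V25}. We prove that it is.

\begin{theorem}\label{thm:LU}
Under Assumption \ref{a:q}, for every $\ell>\ell_c$ and $\kappa\in\,]0,1[$, there are $c,C>0$ such that $\Prob(\mathcal A(R,\ell,\kappa))\ge1-Ce^{-cR}$ for all $R\ge1$.
\end{theorem}

Theorems \ref{thm:LU} and \ref{thm:known}(b) show that, for every $\ell>\ell_c$, the probability that $B_1$ meets a bounded component of diameter larger than $R$ decays exponentially in $R$. Fast decay of this probability is a hypothesis of the limit theorems in \cite{McA,CLSX}, where it is verified for $\ell>-\ell_c$.

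The chemical distance has also been studied in related settings. The planar case of Theorem \ref{thm:V} is treated in \cite{V23}. For a planar slope field, \cite{V26} proves a linear bound at almost every supercritical level, with error $\|x\|^{-1+\varepsilon}$. For correlated lattice models, linear bounds are obtained in \cite{DRS}, where local uniqueness is an assumption, and in \cite{Per} for the Gaussian free field. Local uniqueness for that field was proved in \cite{DGRS} by using a finite-range decomposition and finite energy. Neither is available here, since $f$ may be analytic.

The strategy is as follows. In Section \ref{sec:2} we show that two distant boxes are likely to be connected, by adapting the sprinkling argument of Benjamini and Tassion \cite{BT} as suggested in \cite{Sev22}. Section \ref{sec:3} contains the main argument. We build a dense backbone from a field $g\le f$, and we consider a long path that is not attached to it. There are many ways to attach this path by shifting $f$ at a few places while keeping $g$ fixed. As in \cite{Sev24}, a shift changes nothing far away unless $f$ has an almost critical point there. Nearby, however, it may create uncontrolled connections, so the original field cannot simply be read off from the shifted one. We bound the number of possible originals with the theorem on \emph{important separators} from parameterized complexity \cite{Marx,CLL}. Section \ref{sec:4} is a renormalization argument in the style of \cite{AP}. In Section \ref{sec:5} we control lengths near the endpoints by polynomial approximation and a theorem of D'Acunto and Kurdyka \cite{DK}.

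\textbf{Notations.} We write $\|\cdot\|$ for the Euclidean norm, and $|\cdot|$ for the sup-norm of a vector or the cardinality or volume of a set. Diameters and distances to sets are taken in the sup-norm. In $\R^d$, connections and components are always defined by continuous paths. Two sites of $\Z^d$ are \emph{adjacent} if $|z-z'|=1$, and paths and connected sets of sites refer to this relation. Unless stated otherwise, \emph{coset} means coset of $30\Z^d$. The norm $\|v\|_{\mathcal C^2(K)}$ is the supremum over $K$ of $|v|$, $\|\nabla v\|$ and $\|\nabla^2v\|$. Constants $c,C$ may depend on $d,q,\ell$.

\section{On sparse events and connections between boxes}\label{sec:2}

This section gathers Gaussian estimates and deterministic tools. It ends with a first connection estimate, valid for all $\ell>\ell_c$.

\subsection{Approximation of the field}

\begin{definition}
A family of events $(E_z)_{z\in\Z^d}$ is \emph{$\varepsilon_z$-sparse} if $\Prob(\bigcap_{z\in\Gamma}E_z)\le\prod_{z\in\Gamma}\varepsilon_z$ for every finite set $\Gamma$. It is \emph{$\varepsilon_z$-sparse along cosets} if this holds whenever $\Gamma$ lies in one coset.
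\end{definition}

We use two rules.
\begin{enumerate}[label=(S\arabic*)]
\item A family that is $\varepsilon_z$-sparse along cosets is $\varepsilon_z^{30^{-d}}$-sparse. To see this, take the geometric mean of the bounds given by the $30^d$ cosets.
\item If $(E_z)$ is $\varepsilon_z$-sparse and $(E'_z)$ is $\varepsilon'_z$-sparse, then $(E_z\cup E'_z)$ is $(\sqrt{\varepsilon_z}+\sqrt{\varepsilon'_z})$-sparse, and likewise along cosets. To see this, sum over the subset of $\Gamma$ on which $E_z$ occurs and use $\min(a,b)\le\sqrt{ab}$.
\end{enumerate}

\begin{lemma}\label{lem:conc}
Let $(\Theta_z)$ be measurable seminorms of a white noise or of a standard Gaussian sequence. Suppose that $\mathbb E\Theta_z^2\le\mu^2$, and that $\sum_z\Theta_z(\psi)^2\le\lambda^2\|\psi\|_2^2$ for every $\psi$ in the underlying Hilbert space. Then, for finite $\Gamma$ and $t\ge0$,
\[
\Prob\Big(\Big(\sum_{z\in\Gamma}\Theta_z^2\Big)^{1/2}\ge\mu\sqrt{|\Gamma|}+t\Big)\le e^{-t^2/2\lambda^2}.
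\]
If $a_z\ge2\mu$ for all $z$, the events $\{\Theta_z\ge a_z\}$ are $e^{-a_z^2/8\lambda^2}$-sparse.
\end{lemma}

\begin{proof}
The first bound is Gaussian concentration for a $\lambda$-Lipschitz function with mean at most $\mu\sqrt{|\Gamma|}$. For the second, take $t=\frac12(\sum_\Gamma a_z^2)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:sob}
For $\psi\in L^2(\R^d)$, we have $\sum_{z\in\Z^d}\|q*\psi\|^2_{\mathcal C^2(B_1(z))}\le C\|\psi\|_2^2$.
\end{lemma}

\begin{proof}
We use the radial estimate of Strauss \cite{Str}. Write $\hat q(\xi)=k(\|\xi\|)$. Since $q\in H^{10}$ and $\|x\|q\in L^2$, the integrals $\int_0^\infty k^2r^{d+19}dr$ and $\int_0^\infty k'^2r^{d-1}dr$ are finite. By the Cauchy--Schwarz inequality, $k(r)^2\le2\int_r^\infty|kk'|\le Cr^{-d-9}$. As $\hat q$ is also bounded, $\|q*\psi\|_{H^j}\le C\|\psi\|_2$ for $j=\lfloor d/2\rfloor+3$. Now apply the Sobolev embedding $H^j\subset\mathcal C^2$ in each box and sum.
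\end{proof}

Fix a smooth function $\chi:\R^d\to[0,1]$ with $\chi(x)=1$ for $\|x\|\le1/4$ and $\chi(x)=0$ for $\|x\|\ge1/2$. Let $f_R=(q\chi(\cdot/R))*W$ and $\Lambda_z^R=B_{10R}(Rz)$. We measure how far $-\ell$ is from being a critical value of $v$ on a compact set $K$ by
\[
\gap(v,K)=\min_{y\in K}\max\big(|v(y)+\ell|,\|\nabla v(y)\|\big).
\]
The last two items below are versions of the quantitative Bulinskaya lemma of \cite{NS}.

\begin{lemma}\label{lem:sparse}
Let $\ell\in\R$ and $\theta=30^{-d}/5$. For $R$ large enough, the following holds.
\begin{enumerate}[label=(\alph*)]
\item If all $H_z\ge\log R$, the events $\{\|f\|_{\mathcal C^2(\Lambda_z^R)}\ge H_z\}$ are $e^{-cH_z^2}$-sparse.
\item For fixed $s>0$, the events $\{\sup_{\Lambda_z^R}|f-f_R|\ge s\}$ are sparse with a parameter tending to $0$ as $R\to\infty$.
\item If all $\delta_z\le R^{-5d}$, the events $\{\gap(f,\Lambda_z^R)\le\delta_z\}$ are $\delta_z^\theta$-sparse.
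\item For $\delta\le1$ and $H\ge\log R$, we have $\Prob(\gap(f,B_{10R})\le\delta)\le CR^dH^d\delta+e^{-cH^2}$.
\end{enumerate}
In particular, the gap of $f$ is almost surely positive on every compact set.
\end{lemma}

\begin{proof}
The boxes $\Lambda_z^R$ have bounded overlap. For (a), apply Lemma \ref{lem:conc} with $\lambda\le C$, by Lemma \ref{lem:sob}, and $\mu^2\le C\log R$, by the Borell--TIS inequality.

For (b), let $q'=q(1-\chi(\cdot/R))$. The field $q'*W$ and its gradient have variance $O(R^{d-2\beta})$, so Dudley's bound gives $\mu^2\le CR^{d-2\beta}\log R$. Let $\bar q(x)=\sup_{B_1(x)}|q'|$. On a unit cube, $\sup|q'*\psi|\le\inf(\bar q*|\psi|)$. Young's inequality thus gives $\lambda\le C\|\bar q\|_1\le CR^{d-\beta}$, and Lemma \ref{lem:conc} applies.

For (c) and (d), note that $(f(y),\nabla f(y))$ is non-degenerate, because $\hat q$ is positive near $0$. The covariances between these vectors at $y$ and $y'$ are $O(\|y-y'\|^{-\beta})$, with $\beta>d$. Let $\Gamma$ be a finite subset of a coset, and pick $y_z\in\Lambda_z^R$. For large $R$, the covariance matrix of $(f(y_z),\nabla f(y_z))_{z\in\Gamma}$ is therefore at least $c\,\mathrm{Id}$, and the density of this vector is at most $C^{|\Gamma|}$.

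Suppose that $\gap(f,\Lambda_z^R)\le\delta_z$ and $\|f\|_{\mathcal C^2(\Lambda_z^R)}<H_z$. Then $|f+\ell|$ and $\|\nabla f\|$ are at most $2\delta_z$ at some point of a fixed grid of $C(RH_z/\delta_z)^d$ points of $\Lambda_z^R$. By a union bound, these events are $CR^dH_z^d\delta_z$-sparse along cosets. With (a), this proves (d). For (c), take $H_z=\delta_z^{-1/(4d)}$. Both this family and the one in (a) are then $\delta_z^{1/2}$-sparse along cosets, and we conclude by (S2) and (S1).
\end{proof}

\subsection{Deterministic tools}

\begin{lemma}\label{lem:flow}
Let $v\in\mathcal C^2(\R^d)$ and let $K$ be a box with $\gap(v,K+B_1)>0$. For $y\in K$, set $\delta(y)=\gap(v,B_1(y))$. There is a continuous map $\Psi:K\to K+B_1$ such that each $y$ is joined to $\Psi(y)$ by a path of length at most $1$ along which $v$ does not decrease, and
\[
v(y)+\ell\ge-\delta(y)/2\quad\Longrightarrow\quad v(\Psi(y))+\ell\ge\delta(y)/2.
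\]
Consequently:
\begin{enumerate}[label=(\alph*)]
\item Let $e$ be continuous with $0\le e(y)\le\delta(y)/2$ on $K$. Two points of $\Ex_\ell(v)$ that are connected in $\Ex_\ell(v+e)\cap K$ are connected in $\Ex_\ell(v)\cap(K+B_1)$.
\item Let $K'=K+B_2$ and $0<\delta\le1\le H$. Suppose that $\gap(v,K')\ge\delta$ and $\|\nabla v\|\le H$ on $K'$. Then at most $C|K'|(H/\delta)^d$ components of $\Ex_\ell(v)\cap K'$ meet $K$. Moreover, two points connected in $\Ex_\ell(v)\cap K$ are joined in $\Ex_\ell(v)\cap K'$ by a path of length at most $C|K'|(H/\delta)^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_0=\gap(v,K+B_1)$, and let $\Psi$ be the time-one map of the locally Lipschitz vector field $\nabla v/\max(\|\nabla v\|,\delta_0)$. The trajectory of $y$ has speed at most $1$, and $v$ does not decrease along it. While $|v+\ell|<\delta(y)$, the function $v$ increases at rate $\|\nabla v\|\ge\delta(y)$. This proves the implication.

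For (a), take the image of the connecting path under $\Psi$ and add the trajectories of its endpoints. For (b), consider the cubes of a grid of mesh $\delta/(2dH)$. Every such cube that meets $\Psi(\Ex_\ell(v)\cap K)$ lies in $\Ex_\ell(v)\cap K'$. Hence each component meeting $K$ contains one of these cubes. Also, the image of a path under $\Psi$ can be replaced by a polygonal path through distinct cubes.
\end{proof}

Let $Y\subset\Z^d$ be finite and connected, and let $U$ be a component of $\Z^d\setminus Y$. Write $\partial_UY$ for the set of sites of $U$ adjacent to $Y$, and $\partial_\infty Y$ when $U$ is the infinite component. Then
\begin{equation}\label{eq:timar}
\partial_UY\text{ is connected.}
\end{equation}
This is \cite[Lemma 2]{Tim}, since the cycle space of our graph is generated by triangles. The following consequence is standard.

\begin{lemma}\label{lem:holes}
Let $\mathcal Y\subset\Z^d$ be a set whose components have diameter at most $r$. There is a set $\mathcal G\subset\Z^d\setminus\mathcal Y$ with two properties. It meets every connected set of diameter larger than $r$. For every path $\pi$ with endpoints in $\mathcal G$, there is a path in $\mathcal G$ with the same endpoints that stays within distance $r+1$ of $\pi$.
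\end{lemma}

\begin{proof}
The \emph{filling} of a component $Y$ of $\mathcal Y$ is the complement of the infinite component of $\Z^d\setminus Y$. It is connected and has diameter at most $r$. Two fillings are either nested, or disjoint and non-adjacent. Let $\mathcal G$ be the complement of their union. The components of $\Z^d\setminus\mathcal G$ are the maximal fillings, which gives the first property. For the second, go around each maximal filling met by $\pi$ through $\partial_\infty Y\subset\mathcal G$, using \eqref{eq:timar}.
\end{proof}

\subsection{Connecting two boxes}

\begin{proposition}\label{prop:box}
Let $\ell>\ell_c$ and $\varepsilon>0$. There is $m$ such that, for all large $L$ and all $e\in\{-1,0,1\}^d$, the boxes $B_m$ and $B_m(Le)$ are connected in $\Ex_\ell(f)\cap B_{4L}$ with probability at least $1-\varepsilon$.
\end{proposition}

\begin{proof}
Fix $\ell'\in\,]\ell_c,\ell[$. Choose $m$ such that $B_m$ meets the unbounded component of $\Ex_{\ell'}(f)$ with probability at least $1-\varepsilon/3$.

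Suppose first that $d=2$. The set $\{f\le-\ell\}$ has the law of $\Ex_{-\ell}(f)$, which is subcritical. By Theorem \ref{thm:known}(b) and planar duality, with probability tending to $1$ there is a circuit of $\Ex_\ell(f)$ in $B_{3L}$ surrounding $B_{2L}$. It joins the paths from the two boxes to infinity.

From now on $d\ge3$. Steps 2 and 3 follow the scheme of \cite{BT}, see also \cite[Section 4]{DGRS}.

\emph{Step 1: an independent sprinkling.} After a dilation, we may assume that $q$ is not identically zero on $\{\|x\|\le1/2\}$. Consider the cells $Q_i=i+[0,1]^d$, $i\in\Z^d$, and put $Z_i=W(\mathbf 1_{Q_i})$ and $q_i=q*\mathbf 1_{Q_i}\ge0$. By symmetry, $q_i\ge c_1>0$ on $Q_i$. Moreover $\sum_iq_i=\int q$, and $f-\sum_iZ_iq_i$ is independent of $(Z_i)$.

Let $\eta=(\ell-\ell')/\int q$, and let $\Phi$ be the standard normal distribution function. Since $\Phi$ is log-concave, $t\mapsto\Phi(t-\eta)/\Phi(t)$ is a distribution function. Let $(Y_i)$ be i.i.d.\ with this law, independent of $W$. Then $\max(Z_i,Y_i)$ has the law of $Z_i+\eta$, so
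\[
\tilde f=f+\sum_i(Y_i-Z_i)^+q_i\ \ge\ f
\]
has the law of $f+\ell-\ell'$. It suffices to connect the boxes in $\Ex_{\ell'}(\tilde f)\cap B_{4L}$.

Put $X_i=\eta+|Z_i|+(|\ell'|+\sup_{Q_i}|f|)/c_1$, and call $Q_i$ \emph{sprinkled} if $Y_i>X_i$. A sprinkled cell lies in $\Ex_{\ell'}(\tilde f)$. Given $W$, the cells are sprinkled independently, with probabilities at least $\Phi(X_i)-\Phi(X_i-\eta)\ge e^{-CX_i^2}$. The \emph{cost} of a set of cells is the sum of their $X_i^2$.

\emph{Step 2: two likely events.} Let $u=\lceil(\log L)^{2/3}\rceil$ and $r=\lfloor L^{1/3}\rfloor$. For $v\in\Z^d$, put $\mathsf Q_v=B_u(2uv)$ and $\mathsf Q_v^+=B_{3u}(2uv)$. By Theorem \ref{thm:known}(b), and because $d\ge3$, the following holds with probability tending to $1$. Every $\mathsf Q_v\subset B_{4L}$ is joined to $\partial B_{4L}$ by a path $\gamma_v$ of $\Ex_{\ell'}(f)\cap B_{4L}$.

A \emph{bridge} at $v$ is a path of at most $6u$ cells contained in $\mathsf Q_v^+$. There are at most $e^{Cu}$ bridges at $v$, and any two points of $\mathsf Q_v^+$ are covered by one of them. There are at most $e^{Cru}$ ways to choose a self-avoiding path $v_1,\dots,v_r$ with $\mathsf Q_{v_1}\subset B_{4L}$ and a bridge at each of its sites. Apply Lemmas \ref{lem:conc} and \ref{lem:sob} to $\Theta_i=|Z_i|+\sup_{Q_i}|f|$, and take a union bound. For a large constant $C_1$, with probability tending to $1$, the union of the bridges costs at most $C_1ru$ for all these choices.

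\emph{Step 3: merging.} Condition on $W$. Assume that both events of Step 2 hold, and that $B_m$ and $B_m(Le)$ are joined to $\partial B_{4L}$ in $\Ex_{\ell'}(f)$. Let $\mathcal P$ consist of two such paths and of all the paths $\gamma_v$, so that $|\mathcal P|\le CL^d$.

Let $V_j=B_{3L-j\sqrt L}$ for $0\le j\le J=\lceil\log_2|\mathcal P|\rceil$. Two paths of $\mathcal P$ are in the same \emph{$j$-class} if they are connected in the union of $\mathcal P$ and of the sprinkled cells contained in the shells $V_{j'}\setminus V_{j'+1}$, $j'<j$. A class meets a set if one of its paths does. Let $U_j$ be the number of $j$-classes meeting $V_j$. We claim that, given the sprinkling in the previous shells,
\begin{equation}\label{eq:half}
U_{j+1}\le\max(1,U_j/2)\quad\text{with probability at least }1-CL^d\exp(-cre^{-Cu}).
\end{equation}
Since $e^{-Cu}=L^{-o(1)}$, this gives $U_J=1$ with probability tending to $1$. As $V_J\supset B_{2L}$, the proposition follows.

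To prove \eqref{eq:half}, we may assume that at least two $j$-classes meet $V_{j+1}$. Let $\mathcal C$ be any such class and $\mathcal C'$ another one. Call $v$ a \emph{contact} if $\mathsf Q_v^+$ lies in the shell $V_j\setminus V_{j+1}$ and meets both $\mathcal C$ and some other $j$-class.

There is a self-avoiding path of $r$ contacts. Suppose not, and apply Lemma \ref{lem:holes} to the set of contacts. The middle third of the shell is connected, it is crossed by $\mathcal C$ and by $\mathcal C'$, and its width is much larger than $ru$. We obtain a path of non-contacts $v,\dots,v'$, with all its cubes $\mathsf Q^+$ in the shell, such that $\mathsf Q_v$ meets $\mathcal C$ and $\mathsf Q_{v'}$ meets $\mathcal C'$. If $w$ is the site following $v$, then $\gamma_w$ meets $\mathsf Q_w\subset\mathsf Q_v^+$. Since $v$ is not a contact, $\gamma_w\in\mathcal C$. By induction $\mathsf Q_{v'}$ meets $\mathcal C$, so $v'$ is a contact. This is a contradiction.

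At each of these $r$ contacts, choose a bridge from $\mathcal C$ to another class. At least $4^{-d}r$ of the contacts lie in one coset of $4\Z^d$, and their bridges are disjoint. By Step 2, half of these bridges cost at most $Cu$. Therefore one of them is entirely sprinkled, except with probability $\exp(-cre^{-Cu})$. If this happens for every choice of $\mathcal C$, each $(j+1)$-class meeting $V_{j+1}$ contains at least two $j$-classes meeting $V_j$. This proves \eqref{eq:half}.
\end{proof}

\section{On the local uniqueness event}\label{sec:3}

For the rest of the paper we fix $\ell>\ell_c$. In this section we show that local uniqueness at one large scale fails only on a sparse set of boxes.

\begin{definition}\label{def:good}
A site $i\in\Z^d$ is \emph{$N$-good} if the following conditions hold, and \emph{$N$-bad} otherwise.
\begin{enumerate}[label=(G\arabic*)]
\item $\Ex_\ell(f)\cap B_N(Ni)$ contains a path of diameter at least $N/2$.
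\item Any two paths of $\Ex_\ell(f)\cap B_{3N}(Ni)$ of diameter at least $N/2$ are connected in $\Ex_\ell(f)\cap B_{6N}(Ni)$.
\item $\|f\|_{\mathcal C^2(\Lambda_i^N)}<N$ and $\gap(f,\Lambda_i^N)>N^{-5d}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
For every $\varepsilon>0$, there are arbitrarily large $N$ such that the events $\{i\text{ is $N$-bad}\}$ are $\varepsilon$-sparse.
\end{proposition}

The proof uses three scales $m\ll L\ll N$. We first establish the counting lemma on which it rests, then construct the backbone at scale $L$, and finally shift the field.

\subsection{Deterministic counting argument}

Let $G$ be a finite multigraph with two distinct marked vertices, a root $o$ and a sink $\partial$. A \emph{$j$-set} is a connected set $U$ of vertices that contains $o$, does not contain $\partial$, and whose edge boundary $\Delta U$ has at most $j$ elements. The next lemma is the bound on important separators \cite{Marx,CLL}. We recall its proof, following \cite[Chapter 8]{Cyg}.

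\begin{lemma}\label{lem:marx}
There are at most $4^j$ inclusion-maximal $j$-sets.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least number of edges separating $o$ from $\partial$. We prove the bound $2^{2j-\lambda}$ by induction on the number of edges. If $\lambda>j$, there is no $j$-set. If $\lambda=0$, the only maximal one is the component of $o$.

Otherwise, let $U_0$ be a maximal $\lambda$-set. For every $j$-set $U$,
\[
|\Delta(U\cup U_0)|\le|\Delta U|+|\Delta U_0|-|\Delta(U\cap U_0)|\le|\Delta U|.
\]
Hence all maximal $j$-sets contain $U_0$, and we may contract $U_0$ into $o$. Pick an edge $e=ov$ with $v\ne o$. The maximal $j$-sets avoiding $v$ are maximal $(j-1)$-sets of $G-e$, where the minimum cut is at least $\lambda-1$. Those containing $v$ are maximal $j$-sets of $G/e$, where the minimum cut is at least $\lambda+1$ by maximality of $U_0$. Each kind contributes at most $2^{2j-\lambda-1}$.
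\end{proof}

We apply this in the following setting. Let $D$ be a box, $F$ a continuous function on $D$ and $\mathcal B$ an arbitrary subset of $D$. For $z$ in a finite set $J$, let $K_z\subset Z_z\subset Z_z^+\subset D$ be boxes, the $Z_z^+$ being pairwise disjoint. Let $b_z\ge0$ be a continuous function supported in the interior of $Z_z$. For $S\subset J$, put
\[
X_S=\Big\{x\in D\ \Big|\ F(x)-\sum_{z\in S}b_z(x)\ge-\ell\Big\}.
\]
Given integers $k,p\ge1$, a set $S\subset J$ with $k$ elements is \emph{admissible} for $(F,\mathcal B)$ if:
\begin{enumerate}[label=(A\arabic*)]
\item for every $z\in S$, the box $K_z$ lies in $X_\emptyset$ and meets $\mathcal B$, and at most $p$ components of $X_{\{z\}}\cap Z_z^+$ meet $Z_z$;
\item some component of $X_S$ meets all the boxes $K_z$, $z\in S$, and does not meet $\mathcal B$.
\end{enumerate}

\begin{lemma}\label{lem:count}
There are at most $p\,8^{kp^2}|J|$ admissible sets.
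\end{lemma}

\begin{proof}
Let $T$ be the set of $z\in J$ that satisfy the conditions in (A1). We build a multigraph with edges labelled by $T$. Its vertices are a sink $\partial$ and the components of $X_T$ that meet some $Z_z$, $z\in T$. For each $z\in T$, we put an edge labelled $z$
\begin{itemize}
\item between any two vertices that meet a common component of $X_\emptyset\cap Z_z$;
\item between $\partial$ and any vertex that meets $K_z$.
\end{itemize}
Since $X_T$ and $X_{\{z\}}$ agree on $Z_z^+$, at most $p$ vertices meet $Z_z$. So there are at most $p|J|$ vertices besides $\partial$, and at most $p^2$ edges with a given label. This graph does not depend on $S$.

Let $S$ be admissible, so that $S\subset T$, and let $\mathcal C$ be a component as in (A2). Since $X_T\subset X_S$, each vertex other than $\partial$ is contained in $\mathcal C$ or disjoint from it. Let $U$ be the set of vertices contained in $\mathcal C$. It has three properties.

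First, for each $z\in S$, an edge labelled $z$ joins $U$ to $\partial$. Indeed $\mathcal C$ meets $K_z$, and $X_S$ agrees with $X_T$ on $Z_z$.

Second, $U$ is connected. The set $X_S\setminus X_T$ lies in the union of the supports of the $b_z$, $z\in T\setminus S$. By uniform continuity, a path of $\mathcal C$ between two points of $X_T$ makes finitely many excursions into the interiors of the $Z_z$ that reach these supports. It thus splits into finitely many pieces with endpoints in $X_T$, each contained in $X_T$ or in one set $X_\emptyset\cap Z_z$. The endpoints of a piece of the second kind belong to vertices of $U$ that are equal or adjacent.

Third, every edge of $\Delta U$ has its label in $S$. Indeed, if $z\in T\setminus S$, then $X_\emptyset\cap Z_z\subset X_S$. So an edge labelled $z$ cannot lead from $U$ to a component of $X_T$ outside $\mathcal C$. It cannot lead to $\partial$ either, since $\mathcal C$ would then contain $K_z$ and meet $\mathcal B$.

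Let $j=kp^2$ and choose a root $o\in U$. Then $U$ is a $j$-set, so it lies in a maximal $j$-set $U'$. Edges from $U$ to $\partial$ belong to $\Delta U'$. Hence $S$ is a subset of the set of labels of $\Delta U'$. There are at most $p|J|$ choices for $o$, then $4^j$ for $U'$ by Lemma \ref{lem:marx}, and then $2^j$ for $S$.
\end{proof}

\subsection{Construction of a backbone}

We set
\[
s=\frac{\ell-\ell_c}6,\qquad\ell_j=\ell_c+js,\qquad A=\frac{8d+8}\theta,\qquad k=4d+2,
\]
so that $\ell_6=\ell$. Let $L$ be large, and put $K_z=B_{L/2}(Lz)$ and $\Lambda_z=\Lambda_z^L$. Constants that depend on $L$ are written $C_L$.

Since $\hat q$ is continuous and $\hat q(0)>0$, we may fix, as in \cite{Sev24}, a radial Schwartz function $\phi\ge0$ with $\phi(0)>0$ and $\int\phi=1$, whose Fourier transform is supported where $\hat q\ge\hat q(0)/2$. For instance, one can normalize the square of the Fourier transform of a narrow radial bump. Let $h_z=\phi*\mathbf 1_{K_z}\ge0$. With constants independent of $L\ge1$,
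\begin{equation}\label{eq:h}
\sum_zh_z=1,\qquad h_z\ge c_0>0\text{ on }K_z,\qquad h_z(x)+\|\nabla h_z(x)\|\le C\operatorname{dist}(x,K_z)^{-A-d-2}.
\end{equation}
We have $h_z=q*\psi_z$ with $\hat\psi_z=\hat h_z/\hat q$. By Plancherel's formula, the map $T:a\mapsto\sigma\sum_za_z\psi_z$ is a contraction from $\ell^2(\Z^d)$ to $L^2(\R^d)$ for $\sigma=cL^{-d/2}$. Take a white noise $W'$ and, independently, i.i.d.\ variables $\zeta_z$ with law $\mathcal N(0,\sigma^2)$. Then
\[
W(\varphi)=W'\big((\mathrm{Id}-TT^*)^{1/2}\varphi\big)+\sum_z\zeta_z\langle\psi_z,\varphi\rangle
\]
is a white noise, and we use it to define $f$. Thus $f=f^\circ+\sum_z\zeta_zh_z$, with $f^\circ$ independent of $\zeta$. We introduce
\begin{equation}\label{eq:g}
g=f^\circ+\sum_z\min(\zeta_z,-s/2)\,h_z\ \le\ f.
\end{equation}
The point of this definition is that $g$ does not change when we increase a coordinate $\zeta_z\ge-s/2$.

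\begin{definition}
A site $z$ is \emph{regular} if the following conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item For each $z'$ adjacent to $z$, the boxes $B_m(Lz)$ and $B_m(Lz')$ are connected in $\Ex_{\ell_2}(f_L)\cap B_{4L}(Lz)$. Moreover, call \emph{hub} of $z$ the set of points of $B_m(Lz)$ connected to $\partial K_z$ in $\Ex_{\ell_2}(f_L)$. Any two points of the hub are connected in $\Ex_{\ell_4}(f_L)\cap B_L(Lz)$.
\item $|f-f_L|<s$ on $\Lambda_z$, and $\|f\|_{\mathcal C^2(\Lambda_z)}<L$.
\item $\sum_y|\zeta_y|h_y<c_0s/2$ on $\Lambda_z$.
\end{enumerate}
Let $r_z$ be the largest integer $j\ge1$ such that $\gap(f,\Lambda_z)\le(Lj)^{-A}$. If there is none, set $r_z=0$ when $z$ is regular and $r_z=1$ otherwise.
\end{definition}

By \eqref{eq:h} and (R3), a regular site satisfies
\begin{equation}\label{eq:reg}
|\zeta_z|\le s/2\qquad\text{and}\qquad0\le f-g\le s\text{ on }\Lambda_z.
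\end{equation}

\begin{lemma}\label{lem:radii}
For every $\varepsilon_0>0$ there is $m$ such that, for all large $L$ and all integers $j_z\ge1$, the events $\{r_z\ge j_z\}$ are $\varepsilon_0j_z^{-4d-4}$-sparse.
\end{lemma}

\begin{proof}
The events $\{\gap(f,\Lambda_z)\le(Lj_z)^{-A}\}$ are $(Lj_z)^{-8d-8}$-sparse by Lemma \ref{lem:sparse}(c). Irregularity matters only when $j_z=1$. By (S2), it is enough to show that each of (R1), (R2) and (R3) fails on a family that is sparse with an arbitrarily small parameter.

For (R2), this is Lemma \ref{lem:sparse}(a),(b). The supremum in (R3) is at most $\sum_yw_{y-z}|\zeta_y|$, where $w_y=\sup_{\Lambda_0}h_y$ satisfies $\sum_yw_y\le C$ by \eqref{eq:h}. So Lemma \ref{lem:conc} applies with $\mu,\lambda\le C\sigma$, and $\sigma\to0$ as $L\to\infty$.

The events (R1) are independent along cosets. By (S1), it suffices to make their probability close to $1$. We take $z=0$ and assume that $|f-f_L|<s$ on $\Lambda_0$, which has probability tending to $1$. The first part of (R1) then follows from Proposition \ref{prop:box} at level $\ell_1$, which determines $m$. The second part holds if all points of $B_m$ connected to $\partial B_{L/2}$ in $\Ex_{\ell_3}(f)$ are connected to each other in $\Ex_{\ell_3}(f)\cap B_L$. Almost surely this is true for all large $L$. Indeed, finitely many components of $\Ex_{\ell_3}(f)\cap B_{m+2}$ meet $B_m$ by Lemma \ref{lem:flow}(b), and the unbounded component of $\Ex_{\ell_3}(f)$ is unique by Theorem \ref{thm:known}(c).
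\end{proof}

We now fix $\varepsilon_0$ so that
\begin{equation}\label{eq:eps0}
\sum_{j\ge1}5^dj^{2d}(2j)^{2d+2}\,\varepsilon_0j^{-4d-4}\le\frac12.
\end{equation}
We then fix $m$, and $L>2m$ large enough for Lemma \ref{lem:radii} and for \eqref{eq:tail} below. Let $N=nL$, where the integer $n$ will tend to infinity. For $i\in\Z^d$, put
\[
I_i=\{z\in\Z^d\mid|z-ni|\le7n\},\quad I'_i=\{z\in\Z^d\mid|z-ni|\le3n+1\},\quad D_i=B_{5N}(Ni).
\]
A site $z\in I_i$ is \emph{$i$-nice} if $r_y\le|y-z|$ for all $y\in I_i$. Such a site is regular, and
\begin{equation}\label{eq:nice}
\gap(f,\Lambda_y)>\big(L(1+|y-z|)\big)^{-A}\qquad\text{for all }y\in I_i.
\end{equation}
Let $\mathcal R_i$ be the event that every connected set of sites of $I_i$ that are not $i$-nice has diameter at most $\sqrt n$.

\begin{lemma}\label{lem:chains}
The events $\mathcal R_i^c$ are $C/n$-sparse along cosets.
\end{lemma}

\begin{proof}
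We count chains of balls, as for a subcritical Boolean model. The sites that are not $i$-nice are covered by the balls $\{z\mid|z-y|<r_y\}$, $y\in I_i$. On $\mathcal R_i^c$, there are therefore distinct sites $y_1,\dots,y_t\in I_i$ and integers $1\le j_a\le r_{y_a}$ such that
\[
|y_{a+1}-y_a|\le j_a+j_{a+1}\qquad\text{and}\qquad\sum_a2j_a\ge\sqrt n.
\]
The last condition gives $\prod_a(2j_a)^{2d+2}\ge n^{d+1}$. Given the $j_a$ and $y_1$, there are at most $\prod_{a<t}(5j_aj_{a+1})^d\le\prod_a5^dj_a^{2d}$ such chains. Give a chain the weight $\prod_a\varepsilon_0j_a^{-4d-4}$. By \eqref{eq:eps0}, the total weight is at most $|I_i|\,n^{-d-1}\sum_{t\ge1}2^{-t}\le C/n$. When $i$ ranges over a coset, the sets $I_i$ are disjoint. A union bound over one chain for each $i$, together with Lemma \ref{lem:radii}, completes the proof.
\end{proof}

Let $\mathsf W_i=D_i\cap\frac s{dL}\Z^d$. For $w\in\mathsf W_i$, let $\mathcal B_i(w)$ be the component of $w$ in $\Ex_\ell(g)\cap D_i$, possibly empty. This set depends only on $g$, and it lies in $\Ex_\ell(f)$.

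\begin{lemma}\label{lem:backbone}
Let $n$ be large and suppose that $\mathcal R_i$ occurs. Then (G1) holds at $i$, and there is $w\in\mathsf W_i$ with the following property. Every path in $B_{3N}(Ni)$ of diameter at least $N/2$ meets at least $c\sqrt n$ boxes $K_z$ such that $z\in I_i'$ is $i$-nice and $K_z$ meets $\mathcal B_i(w)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:holes}, with $r=\sqrt n$, to the sites of $I_i$ that are not $i$-nice. Any two sites of $\mathcal G\cap I'_i$ are joined by a path of $i$-nice sites in $\{|z-ni|\le4n\}$. By (R1), the hub of a regular site is non-empty, and the hubs of two adjacent regular sites are connected to each other. By (R2) and \eqref{eq:reg}, these connections lie in $\Ex_{\ell_5}(f)$, and hence in $\Ex_\ell(g)$. So the hubs of all the sites of $\mathcal G\cap I_i'$ lie in one component of $\Ex_\ell(g)\cap D_i$.

At a point of such a hub, $f\ge-\ell_3$. By (R2) and \eqref{eq:reg}, the segment from this point to a nearest point $w\in\mathsf W_i$ lies in $\Ex_{\ell_5}(g)$. The component is therefore $\mathcal B_i(w)$. It contains a path as in (G1), because $\mathcal G$ has sites within distance $\sqrt n+1$ of $ni$ and of $ni+2ne_1$.

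Finally, consider a path as in the statement. The sites $z$ for which it meets $K_z$ form a connected subset of $I_i'$ of diameter at least $n/2-1$. This set contains $c\sqrt n$ disjoint connected subsets of diameter larger than $\sqrt n$, and each of them meets $\mathcal G$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}

Let $\mathcal F_i$ be the event that $\mathcal R_i$ occurs and (G2) fails at $i$. We will show that, for large $n$,
\begin{equation}\label{eq:goal}
\text{the events $\mathcal F_i$ are $C_L/n$-sparse along cosets.}
\end{equation}
If $i$ is $N$-bad, then $\mathcal R_i^c$ or $\mathcal F_i$ occurs, or (G3) fails. The proposition thus follows from \eqref{eq:goal}, Lemma \ref{lem:chains}, Lemma \ref{lem:sparse}(a),(c) and the rules (S1), (S2), by letting $n\to\infty$.

\emph{Step 1: there are many places at which to shift.} A \emph{datum} for $i$ is a pair $(w,J)$, where $w\in\mathsf W_i$ and $J$ is the intersection of $I_i'$ with a coset. There are at most $C_Ln^d$ data. For $S\subset J$ with $|S|=k$, let $E_i(w,S)$ be the event that:
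\begin{itemize}
\item every $z\in S$ is $i$-nice, and $K_z$ meets $\mathcal B_i(w)$;
\item some path of $\Ex_\ell(f)\cap D_i$ meets all the $K_z$, $z\in S$, and is not connected to $\mathcal B_i(w)$ in $\Ex_\ell(f)\cap B_{6N}(Ni)$.
\end{itemize}
On $\mathcal F_i$, take $w$ from Lemma \ref{lem:backbone}. Since $\mathcal B_i(w)$ is connected, one of the two paths violating (G2) is not connected to it in $\Ex_\ell(f)\cap B_{6N}(Ni)$. A fraction $30^{-d}$ of the sites that the lemma provides for this path lie in one coset. Hence, for some datum, $E_i(w,S)$ occurs for at least $cn^{k/2}$ sets $S$. For a finite subset $\Gamma$ of a coset, we obtain
\begin{equation}\label{eq:many}
(cn^{k/2})^{|\Gamma|}\,\Prob\Big(\bigcap_{i\in\Gamma}\mathcal F_i\Big)\le\sum_{(w_i,J_i)_{i\in\Gamma}}\ \sum_{(S_i)_{i\in\Gamma}}\Prob\Big(\bigcap_{i\in\Gamma}E_i(w_i,S_i)\Big).
\end{equation}

\emph{Step 2: the shift makes each $S_i$ admissible.} Let $M=(L+|\ell|)/c_0$, $Z_z=B_{3L}(Lz)$ and $Z_z^+=B_{4L}(Lz)$. Let $\vartheta_z:\R^d\to[0,1]$ be smooth, equal to $1$ on $B_{2L}(Lz)$ and supported in the interior of $Z_z$, with $\|\nabla\vartheta_z\|\le C$. Put $b_z=M\vartheta_zh_z$. With $D=D_i$ and $J=J_i$, we are in the setting of Lemma \ref{lem:count}. The integer $p$ is chosen below.

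Fix the data and the sets $S_i$, and put $S=\bigcup_{i\in\Gamma}S_i$ and $F=f+M\sum_{z\in S}h_z$. We claim that, on $\bigcap_iE_i(w_i,S_i)$, each $S_i$ is admissible for $(F,\mathcal B_i(w_i))$. Write
\[
F-\sum_{z\in S_i}b_z=f+e_i,\qquad e_i=M\sum_{z\in S_i}(1-\vartheta_z)h_z+M\sum_{z\in S\setminus S_i}h_z\ \ge\ 0.
\]
If $L$ is large, and then $n$ is large, we have for all $y\in I_i$
\begin{equation}\label{eq:tail}
e_i+\|\nabla e_i\|\le\tfrac12\max_{z\in S_i}\big(L(1+|y-z|)\big)^{-A}\qquad\text{on }K_y.
\end{equation}
Indeed, a point of $K_y$ in the support of $1-\vartheta_z$ is at distance at least $L(1+|y-z|)/3$ from $K_z$. By \eqref{eq:h}, the first sum contributes at most $CkML^{-2}$ times the maximum in \eqref{eq:tail}, and $ML^{-2}\to0$ as $L\to\infty$. For $z\in S_{i'}$ with $i'\ne i$, the distance from $K_y$ to $K_z$ is at least $N|i-i'|/2$. So the second sum contributes at most $C_LN^{-A-2}$, uniformly in $\Gamma$, whereas the maximum is at least $(15N)^{-A}$.

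We check (A1). Let $z\in S_i$. On $K_z$, (R2) gives $F\ge-L+Mc_0\ge-\ell$, and $K_z$ meets $\mathcal B_i(w_i)$ by assumption. On $Z_z^+$ we have $F-b_z=f+e_i$. By \eqref{eq:nice} with $y=z$, (R2) and \eqref{eq:tail}, this function has gap at least $L^{-A}/2$ and gradient at most $2L$ on $Z_z^+$. Lemma \ref{lem:flow}(b) then bounds the number of components in (A1) by an integer $p$ that depends on $L$ but not on $n$.

We check (A2). Since $e_i\ge0$, the path in the definition of $E_i(w_i,S_i)$ lies in a component $\mathcal C$ of $\Ex_\ell(f+e_i)\cap D_i$, and $\mathcal C$ meets all the $K_z$, $z\in S_i$. By \eqref{eq:nice} and \eqref{eq:tail}, we have $e_i(x)\le\frac12\gap(f,B_1(x))$ for all $x\in D_i$. If $\mathcal C$ met $\mathcal B_i(w_i)\subset\Ex_\ell(f)$, Lemma \ref{lem:flow}(a) would connect the path to $\mathcal B_i(w_i)$ in $\Ex_\ell(f)\cap(D_i+B_1)$. This is excluded, which proves the claim.

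\emph{Step 3: change of variables.} On $\bigcap_iE_i(w_i,S_i)$, we have $|\zeta_z|\le s/2$ for all $z\in S$, by \eqref{eq:reg}. Adding $M$ to these $k|\Gamma|$ coordinates turns $f$ into $F$. By \eqref{eq:g} it leaves $g$ unchanged, and hence also the sets $\mathcal B_i(w_i)$. It decreases the density of each shifted coordinate by a factor at most $\exp((M+s)^2/2\sigma^2)$. Therefore
\[
\Prob\Big(\bigcap_{i\in\Gamma}E_i(w_i,S_i)\Big)\le C_L^{|\Gamma|}\,\Prob\big(\text{each $S_i$ is admissible for }(f,\mathcal B_i(w_i))\big).
\]
Now sum over $(S_i)_{i\in\Gamma}$ with the data fixed. For every realization, Lemma \ref{lem:count} leaves at most $C_Ln^d$ admissible sets for each $i$. Summing also over the data, the right-hand side of \eqref{eq:many} is at most $(C_Ln^{2d})^{|\Gamma|}$. Since $k/2=2d+1$, this proves \eqref{eq:goal}.\qed

\section{Renormalization argument}\label{sec:4}

We now use Proposition \ref{prop:good} at a single scale, and constants may depend on this scale. Let $b=b(d)\ge1$ be such that at most $b^j$ connected sets of $j$ sites contain a given site. Fix $N\ge2$ for which the bad sites are $(2b)^{-2}$-sparse. A union bound gives
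\begin{equation}\label{eq:peierls}
\Prob(\text{a given site lies in a connected set of bad sites of diameter at least }j)\le2^{-j}.
\end{equation}
For each good site $i$, choose a point on a path as in (G1), and call it the \emph{anchor} of $i$. Call $B_{N/2}(Ni)$ the \emph{block} of $i$. Anchors have two properties.
\begin{enumerate}[label=(P\arabic*)]
\item The anchors of two adjacent good sites $i,i'$ are joined in $\Ex_\ell(f)\cap B_{7N}(Ni)$ by a path of length at most $C$.
\item If a path of $\Ex_\ell(f)$ of diameter at least $N$ visits a point $y$ in the block of a good site $i$, then $y$ is connected to the anchor of $i$ in $\Ex_\ell(f)\cap B_{6N}(Ni)$.
\end{enumerate}
The first follows from (G2), (G3) and Lemma \ref{lem:flow}(b). For the second, apply (G2) to a piece of the path that starts at $y$ and stops at distance $N/2$ from $y$.

\subsection{Proof of Theorem \ref{thm:LU}}

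We may assume that $R$ is large. Let $r=\lfloor\kappa R/(10N)\rfloor$. By \eqref{eq:peierls}, outside an event of probability $CR^d2^{-r}$, every connected set of bad sites in $\{N|i|\le5R\}$ has diameter at most $r$. Apply Lemma \ref{lem:holes} to the bad sites of this box.

A path of $\Ex_\ell(f)\cap B_R$ of diameter at least $\kappa R$ visits the block of a site of $\mathcal G$. Any two such sites are joined by a path of good sites in $\{N|i|\le R+N(r+2)\}$. By (P1) and (P2), any two such paths are connected in $\Ex_\ell(f)\cap B_{R+N(r+9)}$, and this box lies in $B_{(1+\kappa)R}$.

On each coordinate axis, $\mathcal G$ has a site with $2R\le N|i|\le3R$ on each side of the origin. By Lemma \ref{lem:holes} and (P1), their anchors are joined by a path of $\Ex_\ell(f)$ that stays within distance $N(r+8)<R$ of the axis. This path contains a crossing of $B_R$.\qed

\subsection{Global structures}

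We follow \cite{AP}. Given $x$, let $\pi$ be a shortest path of sites from $0$ to a site whose block contains $x$. If $x$ lies on a coordinate axis, we take $\pi$ on that axis. Let $\mathsf H$ be the component containing $\pi$ of the union of $\pi$ and the bad sites.

If $|\mathsf H|\ge j\ge2|\pi|$, then some connected set of $j$ sites containing $0$ has at least $j/2$ bad sites. This has probability at most $b^j(2b)^{-j}=2^{-j}$, so $\mathsf H$ is almost surely finite. Since $|\pi|\le\|x\|/N+2$, for every $a>0$ there are $\rho,c,C>0$ such that
\begin{equation}\label{eq:hull}
\Prob(|\mathsf H|>at)\le Ce^{-ct}\qquad\text{for all }t\ge\max(1,\rho\|x\|).
\end{equation}
By \eqref{eq:timar} and the definition of $\mathsf H$, each set $\partial_U\mathsf H$ is a connected set of good sites.

\begin{proposition}\label{prop:cubes}
If $0\lr x$, then $d_\square(0,x)\le C|\mathsf H|$.
\end{proposition}

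\begin{proof}
Let $\gamma$ be a path of $\Ex_\ell(f)$ from $0$ to $x$. We may assume that its diameter is at least $N$. Cut it into finitely many pieces of diameter less than $N/2$. To each cutting point, including $0$ and $x$, attach a site whose block contains it, with the first and last sites in $\pi$. Consecutive sites are equal or adjacent.

A maximal run of sites outside $\mathsf H$ stays in one component $U$ of $\Z^d\setminus\mathsf H$, and it starts and ends in $\partial_U\mathsf H$. By (P1) and (P2), the corresponding part of $\gamma$ can be replaced by a path through anchors of $\partial_U\mathsf H$. After doing this for every run, we have a path within distance $9N$ of $N\mathsf H$.
\end{proof}

\begin{proposition}\label{prop:global}
There is $\rho$ such that the following holds for $x=\|x\|e_1$, $t\ge\max(1,\rho\|x\|)$ and $r\ge1$. With probability at least $1-Ce^{-ct}-Ce^{-cr}$, a path of $\Ex_\ell(f)$ of length at most $t/2$ joins $B_r$ to $B_r(x)$.
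\end{proposition}

\begin{proof}
Let $-je_1$ be the leftmost site of $\mathsf H$ on the first axis, so that $-(j+1)e_1\in\partial_\infty\mathsf H$. If $j\ge2$, then $-je_1$ lies in a connected set of bad sites of diameter at least $j-1$. By \eqref{eq:peierls}, the anchor of $-(j+1)e_1$ is in $B_r$ with probability at least $1-Ce^{-cr}$. In the same way, with the same bound, a site of $\partial_\infty\mathsf H$ has its anchor in $B_r(x)$. By (P1), these two anchors are joined by a path of length at most $C|\partial_\infty\mathsf H|\le C3^d|\mathsf H|$. We conclude by \eqref{eq:hull}.
\end{proof}

\section{Local control of the chemical distance and proof of the main theorem}\label{sec:5}

It remains to bound the length needed to join $0$ and $x$ to the path of Proposition \ref{prop:global}. Let $S(R)$ be the supremum of $\dchem(y,y')$ over the pairs of points connected in $\Ex_\ell(f)\cap B_R$.

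\begin{proposition}\label{prop:reduction}
With $\rho$ as in Proposition \ref{prop:global}, for all $x\in\R^d$, $t\ge\max(1,\rho\|x\|)$ and $r\ge1$,
\[
\Prob(0\lr x\text{ and }\dchem(0,x)>t)\le Ce^{-ct}+Ce^{-cr}+2\,\Prob(S(6r)>t/4).
\]
\end{proposition}

\begin{proof}
By isotropy we may take $x=\|x\|e_1$. Suppose that $\mathcal A(5r,\ell,1/5)\cap\{S(6r)\le t/4\}$ occurs, as well as its translate by $x$ and the event of Proposition \ref{prop:global}. By Theorem \ref{thm:LU}, this fails with at most the stated probability. Let $\gamma$ be a path of $\Ex_\ell(f)$ from $0$ to $x$.

If $\|x\|\le4r$, then either $\gamma$ stays in $B_{5r}$, or its initial and final pieces in $B_{5r}$ have diameter at least $r$. In both cases $0$ and $x$ are connected in $\Ex_\ell(f)\cap B_{6r}$, so $\dchem(0,x)\le t/4$.

If $\|x\|>4r$, both $\gamma$ and the path of Proposition \ref{prop:global} begin with a piece of diameter at least $r$ in $B_{2r}$. Their starting points are therefore connected in $\Ex_\ell(f)\cap B_{6r}$, and are at chemical distance at most $t/4$. The same holds near $x$, so $\dchem(0,x)\le t$.
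\end{proof}

\subsection{Local control by polynomial approximation}

We use two published results.
\begin{itemize}
\item \emph{Geodesic diameter} \cite{DK}. Let $\Sigma$ be a smooth compact component of the zero set of a polynomial of degree at most $n$ on $\R^{d+1}$, contained in a ball of radius $R$. Any two points of $\Sigma$ are joined in $\Sigma$ by a path of length at most $C_dRn^d$.
\item \emph{Jackson's theorem} \cite{BBL}, after rescaling. If $v\in\mathcal C^\nu(\R^d)$, $R\ge1$ and $n\ge1$, there is a polynomial $P$ of degree at most $n$ such that $|v-P|\le C_{d,\nu}(R/n)^\nu\|v\|_{\mathcal C^\nu(B_R)}$ on $B_R$.
\end{itemize}

\begin{lemma}\label{lem:poly}
Let $R\ge1$, $R'=4dR$ and $0<\delta\le1\le H$, and let $n$ be an even integer with $2^n>10H/\delta$. Suppose that $\gap(f,B_{R'})\ge\delta$, and that on $B_{R'}$ we have $|f+\ell|\le H$ and $|f+\ell-P|\le\delta/10$ for some polynomial $P$ of degree at most $n$. Then $S(R)\le C_2Rn^d$, where $C_2$ depends only on $d$.
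\end{lemma}

\begin{proof}
Take a path of $\Ex_\ell(f)\cap B_R$. Its image $\gamma$ under the map $\Psi$ of Lemma \ref{lem:flow} lies in $\{f+\ell\ge\delta/2\}\cap B_{R+1}$, and each endpoint moves by a chemical distance at most $1$. Let $R_1=2\sqrt dR$ and
\[
Q(y)=P(y)-\lambda-\frac\delta{10}\Big(\frac{\|y\|}{R_1}\Big)^n.
\]
By Sard's theorem, we can choose $\lambda\in\,]\delta/10,\delta/5[$ so that $0$ is a regular value of $Q$. We have $Q\le f+\ell$ on $B_{R'}$, $Q>0$ on $\gamma$, and $Q\le H-2^n\delta/10<0$ on the sphere $\{\|y\|=2R_1\}\subset B_{R'}$. Hence $\gamma$ lies in a compact component $V$ of $\{Q\ge0\}$, with $V\subset\Ex_\ell(f)\cap\{\|y\|<2R_1\}$.

The set $\Sigma=\{(y,w)\in V\times\R\mid Hw^2=Q(y)\}$ consists of two graphs over $V$ glued along $\partial V$. It is a smooth compact component of the zero set of $Q(y)-Hw^2$, and $|w|\le1$ on it. Lift the endpoints of $\gamma$ to $\Sigma$, join them by a path of length at most $CRn^d$, and project this path to $V$.
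\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Item (i) follows from Proposition \ref{prop:cubes} and \eqref{eq:hull}. For the other two items, we may assume that $t$ is large. We apply Proposition \ref{prop:reduction}, with $R=6r$ and $R'=4dR$.

For (ii), take $r=H=\log^2t$. By the Borell--TIS inequality, $\|f+\ell\|_{\mathcal C^\nu(B_{R'})}\le H$ outside an event of probability $Ce^{-cH^2}$. Let $n$ be the largest even integer with $C_2Rn^d\le t/4$, so that $n=t^{1/d+o(1)}$. Jackson's theorem gives a polynomial as in Lemma \ref{lem:poly}, with
\[
\delta=10\,C_{d,\nu}(R'/n)^\nu H=t^{-\nu/d+o(1)}.
\]
By Lemma \ref{lem:sparse}(d), $\Prob(\gap(f,B_{R'})\le\delta)\le t^{-\nu/d+o(1)}$. Lemma \ref{lem:poly} now gives $\Prob(S(R)>t/4)\le t^{-\nu/d+o(1)}$. The other terms in Proposition \ref{prop:reduction} decay faster than any power of $t$, which proves (ii).

For (iii), the series \eqref{eq:BF} defines an entire function on $\mathbb C^d$. Its expected supremum on the polydisc of radius $2R'$ is at most
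\[
e^{2dR'^2}\Big(\sum_{j\ge0}\frac{(2R')^j}{\sqrt{j!}}\Big)^d\le e^{CR^2}.
\]
By Markov's inequality, $|f+\ell|\le H:=e^{C'R^2}$ on this polydisc with probability at least $1-e^{-R^2}$. On this event, Cauchy's estimate on complex lines through $0$ bounds the homogeneous part of degree $j$ of $f+\ell$ by $2^{-j}H$ on $B_{R'}$. So the Taylor polynomial of a suitable even degree $n\le C''R^2$ satisfies the conditions of Lemma \ref{lem:poly} with $\delta=e^{-R^2}$. Lemma \ref{lem:sparse}(d), applied with $R$ in place of $H$, gives $\Prob(\gap(f,B_{R'})\le\delta)\le Ce^{-cR^2}$. Therefore
\[
\Prob\big(S(R)>C_3R^{2d+1}\big)\le Ce^{-cR^2}
\]
for some constant $C_3$. Choosing $r$ so that $C_3(6r)^{2d+1}=t/4$ in Proposition \ref{prop:reduction} proves (iii).\qed

\end{document}
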